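# On smooth threefolds in projective six-space lying on hypersurfaces with few singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

Ellingsrud and Peskine proved that smooth surfaces of $\mathbf P^4$ which are not of general type have bounded degree ([EP]). The same is conjectured for smooth $n$-folds of $\mathbf P^N$ whenever $N\le 2n$. This is known for $N\le 2n-2$ ([S]) and for threefolds of $\mathbf P^5$ ([BOSS]).

The next case is that of threefolds of $\mathbf P^6$. Here boundedness has been proved when the hyperplane section is ruled ([Sab]) and for some rationally connected threefolds ([AT]). It also holds on a smooth quadric ([dC]) and, more generally, on a fixed smooth hypersurface ([CD]). The last two results rely on the Lefschetz theorem, by which the class of a threefold in a smooth hypersurface is a multiple of $H^2$. This already fails for a quadric cone.

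We allow singular hypersurfaces, and we let their degree vary. The ground field is $\mathbf C$.

**Theorem.** *There are integers $d(s)$, $s\ge1$, and $d_0$ with the following property. Let $X\subset\mathbf P^6$ be a smooth connected threefold of degree $d$, not of general type. Let $W\supset X$ be a hypersurface of degree $s$ such that $X\cap \mathrm{Sing}(W)$ is finite. Then:*

*(i) $d\le d(s)$.*

*(ii) If $X$ lies on no hypersurface of degree less than $s$, then $d\le d_0$.*

The set $X\cap\mathrm{Sing}(W)$ is the zero locus of a section of a rank three bundle on $X$, so the assumption says that it has the expected dimension. The singularities of $W$ away from $X$ are arbitrary. The theorem does not settle the whole conjecture for threefolds of $\mathbf P^6$: it leaves the case where every hypersurface of least degree through $X$ is singular along some curve of $X$. The bounds are not explicit.

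The proof runs as follows. A Jacobian formula and Hodge theory show that the class of $X$ in $W$ is close to $\frac dsH^2$ (Lemma 5, Proposition 6). As in [BOSS], the sectional genus is then of order $d^2$, and $X$ lies on a fourfold of bounded degree (Lemma 8). A second Jacobian computation shows that $K_X$ is almost proportional to $H$ (Lemma 9), and this forces $K_X$ to be big. The use of the differential of an equation goes back, for surfaces, to [EP] and [A].

## Generalities

*Notation.* $X\subset \mathbf P^6$ is a smooth connected threefold of degree $d\ge2$, with hyperplane class $H$, normal bundle $N$ and sectional genus $\pi$. The bundle $N(-1)$ is globally generated. We set
$$L=c_1(N(-1))=K_X+4H,\qquad \gamma=c_2(N(-1)),\qquad \omega=c_3(N(-1)),$$
and $d_i=L^iH^{3-i}$ for $1\le i\le 3$. The system $|L|$ has no base points, and $d_1=2\pi-2+2d>0$. The self-intersection formula $c_3(N)=d^2$ reads
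$$d^2=d+d_1+\gamma H+\omega. \tag{1}$$
The Hodge index theorem and the effectivity of the Segre class $L^2-\gamma$ give
$$d\,d_2\le d_1^2,\qquad \gamma L\le d_3. \tag{2}$$

**Lemma 1.** *If $X$ is not of general type, then $d_3\le 12d_2$ and $\omega\le12\,\gamma H$.*

**Proof.** We use Siu's criterion ([L], 2.2.15): if $A,B$ are nef on a projective threefold and $A^3>3A^2B$, then $A-B$ is big. Taking $A=L$ and $B=4H$ gives the first inequality.

For the second we may assume $\omega>0$. Let $T\subset X\times\mathbf P^6$ be the family of embedded tangent spaces, $p:T\to X$ the projection, and $\xi$ the hyperplane class of the second factor. Then $p_*\xi^{3+i}=c_i(N(-1))$, so $T\to\mathbf P^6$ is dominant.

The preimage $X'$ of a general $\mathbf P^3$ is an integral threefold, birational to $X$. On $X'$ we have $\xi^3=\omega$, $\xi^2H=\gamma H$ and $p_*\xi=L$. If $\omega>12\gamma H$, then $\xi-4H$ is big on $X'$, and so is its direct image $K_X$. ∎

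**Lemma 2.** *Set $\lambda=d_1/d$ and $\varepsilon=\lambda^2d-d_2\ge0$. Then $\lambda\le d$ and*
$$d_3\ge\lambda^3d-4d\varepsilon-\varepsilon^2/d^2.$$

**Proof.** The double point class $(d-5)H-K_X=(d-1)H-L$ is base point free ([BM]). Hence $\lambda\le d$, and $R=2dH-L$ is ample with $H^2R\ge d^2$.

Put $B=L-\lambda H$. Then $BH^2=0$, $B^2H=-\varepsilon$ and $BHR=\varepsilon$. The Hodge index theorem with respect to $R$ gives $B^2R\le\varepsilon^2/d^2$. Therefore
$$d_3-\lambda^3d+2\lambda\varepsilon=B^2L=2d\,B^2H-B^2R\ge-2d\varepsilon-\varepsilon^2/d^2.\qquad∎$$

**The partial degrees of a threefold.**

For $1\le i\le3$, let $\delta_i$ be the least integer $\delta$ with the following property: in the common zero set of the forms of degree $\delta$ vanishing on $X$, every component containing $X$ has codimension at least $i$. Thus $\delta_1\le\delta_2\le\delta_3$, and $\delta_1$ is the least degree of a hypersurface through $X$. By a theorem of Walsh ([W], see also [CP]), there is an absolute constant $c$ such that
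$$\delta_1\delta_2\delta_3\le c\,d. \tag{3}$$

Let $\Gamma$ be the section of $X$ by a general $\mathbf P^3$, and let $h_\Gamma$ be its Hilbert function. Castelnuovo's inequality is
$$\pi\le\sum_{m\ge1}(d-h_\Gamma(m)). \tag{4}$$

**Lemma 3.** *We have $d_1\le 8c\,d^2/(\delta_1\delta_2)$.*

**Proof.** Let $\mathfrak a\subset\mathcal O_{\mathbf P^3}$ be generated by the restrictions of the forms of degree $\delta_3$ vanishing on $X$. The points of $\Gamma$ are isolated zeros of $\mathfrak a$, hence of the multiplier ideal $\mathcal J(\mathfrak a^3)$. By Nadel's theorem ([L], §9.4), $H^1(\mathcal J(\mathfrak a^3)(3\delta_3))=0$, so $h_\Gamma(3\delta_3)=d$.

From (4) we get $\pi\le3\delta_3d$, hence $d_1\le8\delta_3d$. Now apply (3). ∎

**Lemma 4.** *If $X$ lies on an integral fourfold of degree $\sigma$, then $d_1\le d^2/\sigma+O(d)$, where the constant depends only on $\sigma$.*

**Proof.** The set $\Gamma$ lies on an integral curve of degree $\sigma$. For $m<d/\sigma$, every surface of degree $m$ through $\Gamma$ contains this curve, so $h_\Gamma(m)\ge\sigma m-O(1)$. Moreover $h_\Gamma$ increases strictly until it reaches $d$. Hence (4) gives $\pi\le d^2/(2\sigma)+O(d)$. ∎

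## Hypersurfaces with finitely many singular points on $X$

*Notation.* From now on $W=\{F=0\}$ is a hypersurface of degree $s$ containing $X$, with $X\cap\mathrm{Sing}(W)$ finite. Such a $W$ is integral, because a second factor of $F$ would vanish at least on a surface of $X$.

We denote by $U$ the smooth locus of $W$ and by $N'$ the normal bundle of $X\cap U$ in $U$. We set
$$\nu=c_2(N)-sHc_1(N)+s^2H^2=\gamma-(s-2)LH+(s^2-3s+3)H^2. \tag{5}$$
On $X\cap U$ this class restricts to $c_2(N')$. So if $Z\subset X\cap U$ is a complete surface, the intersection number $X\cdot Z$, computed in $U$, equals $\nu Z$. In particular, a general hyperplane section $Y$ of $X$ has self-intersection $\nu H$ in the corresponding hyperplane section of $U$.

**Lemma 5.** *We have $s\,\nu H=d^2+\mu$, with $0\le\mu\le(s-1)^3d$.*

**Proof.** The differential of $F$ is a section of $N^*(s)$ with finite zero scheme. The length of this scheme is
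$$\mu=c_3(N^*(s))=s\,\nu H-d^2.$$
Its ideal in $X$ is generated by the partial derivatives of $F$. Three general linear combinations of these cut out on $X$ a finite scheme of length $(s-1)^3d$ which contains it. ∎

The next statement takes the place of the Lefschetz theorem.

**Proposition 6.** *There is a constant $C(s)$, depending only on $s$, such that for every complete surface $Z\subset U$:*
$$\Big(X\cdot Z-\frac ds\deg Z\Big)^2\le C(s)\,\mu\,(\deg Z)^2.$$

**Proof.** Cohomology is taken with rational coefficients. Let $\hat W\to W$ be a projective resolution which is an isomorphism over $U$. Let $W_H$ be a general hyperplane section, and let $\hat W_H$ be its preimage, a smooth fourfold. We use two known facts.

(a) The restriction $H^4(U)\to H^4(U\cap W_H)$ is injective. This is the Lefschetz theorem for a smooth quasi-projective fivefold ([GM], II.5.1).

(b) Let $P\subset H^4(\hat W_H)$ consist of the classes which are pulled back from $W_H$ and are killed by $H$. Then $P$ is a Hodge substructure, polarized by the intersection form. Indeed, the maps from $H^*(W_H)$ to $H^*(\hat W_H)$ and to $IH^*(W_H)$ have the same kernel ([We]). So $P$ embeds, with its form, in the primitive part of $IH^4(W_H)$, where the Hodge–Riemann relations hold ([Sai]).

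Let $I$ be the intersection of $P$ with the image of $H^4(\hat W)$. By (b), the form is non-degenerate on $I$ and positive definite on its classes of type $(2,2)$.

*The class attached to $X$.* Put $y=[Y]-\frac dsH^2\in H^4(\hat W_H)$. It is the restriction of a class on $\hat W$, by means of the strict transform of $X$. It is pulled back from $W_H$, because $Y$ is complete and contained in the smooth locus.

The class of $Y$ in $\mathbf P^5$ is $dH^3$. The preimage of $Y$ in $\hat W_H$ is $Y$ itself, and near it $\hat W_H\to\mathbf P^5$ is the embedding of a divisor with normal bundle $\mathcal O(s)$. Pulling back the class of $Y$ therefore gives $dH^3=sH[Y]$, that is $Hy=0$. So $y\in I$, and by Lemma 5
$$y^2=\nu H-d^2/s=\mu/s.$$

*The class attached to $Z$.* Evaluation on $Z$ is a linear form on $H^4(\hat W)$ which factors through $H^4(U)$. By (a), it vanishes on every class which restricts to zero on $\hat W_H$. It therefore induces a linear form on $I$, represented by a class $z\in I$ of type $(2,2)$. The Cauchy–Schwarz inequality gives
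$$\Big(X\cdot Z-\frac ds\deg Z\Big)^2=(y\cdot z)^2\le\frac\mu s\,z^2.$$
It remains to prove the following.

*Claim:* $z^2\le C'(s)(\deg Z)^2$, with a constant depending only on $s$.

By noetherian induction, it is enough to find a constant valid on a dense open subset of any given irreducible family $\mathcal B_0$ of integral hypersurfaces of degree $s$. Resolve the total space of the family. Choose a smooth affine dense open subset $\mathcal B\subset \mathcal B_0\times\check{\mathbf P}^6$ over which the varieties $\hat W$ and $\hat W_H$ form smooth projective families and the spaces $I$ form a local system. For a general member of $\mathcal B_0$, the fibre of $\mathcal B$ is dense in $\check{\mathbf P}^6$. So the hyperplane can still be chosen general with respect to $X$.

By Deligne's semisimplicity theorem ([D], 4.2.6), the local system $I$ lifts to a local subsystem of the $H^4(\hat W)$. The tensor dual to the intersection form on $I$ then defines a monodromy invariant class $\Theta\in H^8(\hat W\times\hat W)$. By construction
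$$z^2=\Theta\cdot(Z\times Z).$$

Let $\mathcal Y$ be a smooth projective compactification of the total space of the family of the $\hat W\times\hat W$. By the global invariant cycle theorem ([D], 4.1.1), $\Theta$ is the restriction of a class on $\mathcal Y$. Represent this class by a smooth form and fix an ample class $A$ on $\mathcal Y$. The integral of the form over a subvariety is bounded by a constant times its volume, so
$$z^2\le C_1\,A^4\cdot(Z\times Z).$$

Finally, let $H_1,H_2$ be the two hyperplane classes. Since $\mathcal B$ is affine and the resolution is an isomorphism over $U$, there is an $m$ such that $m(H_1+H_2)-A$ is generated by its sections over the family of the $U\times U$. Hence
$$A^4\cdot(Z\times Z)\le m^4(H_1+H_2)^4\cdot(Z\times Z)=6m^4(\deg Z)^2.$$
This proves the claim. ∎

Until the end of the next section, the constants implied by $O(\ )$ depend only on $s$.

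**Corollary 7.** *We have $\nu L=\frac ds\,d_1\,(1+O(d^{-1/2}))$.*

**Proof.** A general $Z\in|L|$ avoids the finite set $X\cap\mathrm{Sing}(W)$ and has degree $d_1$. Apply Proposition 6 and Lemma 5. ∎

## The case of a fixed degree

**Lemma 8.** *Assume that $X$ is not of general type and that $d$ is large with respect to $s$. Then:*

*(i) $d_1\ge d^2/(14s)$.*

*(ii) $X$ lies on an integral fourfold $V\subset W$ of degree $\sigma=O(1)$, and $V$ is smooth at the general point of $X$.*

**Proof.** (i) By (5), (2) and Lemma 1,
$$\nu L\le d_3+d_2+O(d_1)\le13d_2+O(d_1)\le13d_1^2/d+O(d_1).$$
Compare with Corollary 7 and divide by $d_1$.

(ii) From (i) and Lemma 3 we get $\delta_2\le112\,c\,s$. Some form of degree $\delta_2$ vanishes on $X$ but not on $W$. Let $V$ be a component containing $X$ of the divisor it cuts on $W$. Then $\sigma\le s\delta_2$.

A general curve section of $V$ is integral of degree $\sigma$, so it has fewer than $\sigma^2$ singular points. Hence $X\not\subset\mathrm{Sing}(V)$ as soon as $d\ge\sigma^2$. ∎

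**Lemma 9.** *With $V$ as in Lemma 8, $\nu L\le\frac\sigma s\,d_2+O(d_1)$.*

**Proof.** The divisor $V\cap U$ is Cartier on $U$. The restriction of its line bundle to $X\cap U$ extends to a line bundle $M$ on $X$.

Restricting to $U$ the class of $V$ in $\mathbf P^6$ gives $\sigma H^2=sH[V\cap U]$ in $H^4(U)$. Only finitely many points of $X$ lie outside $U$, so $H^4(X)\to H^4(X\cap U)$ is injective. Hence $\sigma H^2=sHM$ on $X$, and the hard Lefschetz theorem yields
$$M\equiv\frac\sigma sH.$$

The differential of the equation of $V$ is a map $N'\to M$, which is non-zero by Lemma 8(ii). Restrict it to a general $Z\in|L|$, a smooth surface contained in $U$. Its image is $\mathcal I_R\otimes M(-D)$, where $D$ is an effective divisor and $R$ is a finite subscheme of $Z$. Its kernel is a line bundle. Since $c_1(N')=L+(3-s)H$, we obtain
$$\nu L=(M-D)\big(L+(3-s)H-(M-D)\big)+\deg R. \tag{6}$$
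The products on the right, and those below, are computed on $Z$, where $H^2=d_1$ and $HL=d_2$.

The vector fields $F_i\partial_j-F_j\partial_i$, where the $F_i$ are the partial derivatives of $F$, generate $T_U(s-2)$. So $N'(s-2)$ is globally generated. Setting $Q=M-D+(s-2)H$, it follows that $\mathcal I_R(Q)$ is globally generated. Thus $Q$ is nef and $\deg R\le Q^2$.

We have $Q\equiv eH-D$ with $e=\frac\sigma s+s-2$. Hence $0\le QH\le e\,d_1$ and $0\le Q^2\le e\,QH$. So $QH$, $Q^2$ and $\deg R$ are all $O(d_1)$, and (6) becomes
$$\nu L=(M-D)L+O(d_1).$$
Since $ML=\frac\sigma sd_2$ and $DL\ge0$, the lemma follows. ∎

**Proposition 10.** *If $X$ is not of general type, then $d$ is bounded in terms of $s$.*

**Proof.** Suppose that $d$ is large, and take $\lambda$ and $\varepsilon$ as in Lemma 2. Corollary 7 and Lemma 9 give
$$d_2\ge\frac d\sigma\,d_1\,\big(1-O(d^{-1/2})\big).$$
By Lemma 4, $\lambda\le d/\sigma+O(1)$. Hence $d_2\ge\lambda^2d\,(1-O(d^{-1/2}))$. As $\lambda\le d$, this yields $\varepsilon=O(d^{5/2})$.

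By Lemma 8(i), $\lambda\ge d/(14s)$. So Lemma 2 gives
$$d_3\ge\frac{d^4}{(14s)^3}-O(d^{7/2}).$$
On the other hand, Lemma 1 and (2) give $d_3\le12\lambda^2d\le12d^3$. These inequalities are incompatible for large $d$. ∎

## The case of the least degree

**Lemma 11.** *If $s=\delta_1$, then $d_1\le8c\,d^2/s^2$ and $\gamma H\le(1+9c)\,d^2/s$.*

**Proof.** The first inequality follows from Lemma 3, because $\delta_2\ge s$. By (3) we have $s^3\le c\,d$, so Lemma 5 gives $\nu H\le(1+c)d^2/s$. Finally (5) shows that $\gamma H\le\nu H+s\,d_1$. ∎

**Proposition 12.** *If $s=\delta_1$ and $X$ is not of general type, then $s$ is bounded by an absolute constant.*

**Proof.** By (1), Lemma 1 and Lemma 11,
$$\frac{d^2}2\le d^2-d\le d_1+13\,\gamma H\le(13+125c)\,\frac{d^2}s.$$
Hence $s\le26+250c$. ∎

## Conclusion

Propositions 10 and 12 give the result announced in the introduction.

**Theorem 13.** *Let $X\subset\mathbf P^6$ be a smooth connected threefold of degree $d$, not of general type. Assume that $X$ lies on a hypersurface of degree $s$ having only finitely many singular points on $X$.*

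*(i) We have $d\le d(s)$, where $d(s)$ depends only on $s$.*

*(ii) If $s$ is the least degree of a hypersurface containing $X$, then $d\le d_0$, where $d_0$ is an absolute constant.*

**Proof.** Part (i) is Proposition 10. For (ii), take for $d_0$ the maximum of the $d(s)$ over the values of $s$ allowed by Proposition 12. ∎

Smooth threefolds of bounded degree in $\mathbf P^6$ form a bounded family. In particular:

**Corollary 14.** *Consider the smooth threefolds of $\mathbf P^6$, not of general type, such that some hypersurface of least degree containing them has isolated singularities. They belong to finitely many components of the Hilbert scheme.*

**Corollary 15.** *Let $X\subset\mathbf P^6$ be a smooth threefold of degree greater than $d_0$ which is not of general type, for instance rational or uniruled. Then every hypersurface of least degree containing $X$ is singular along some curve of $X$.*
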